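# Large deviations for switching diffusions with homogenisation: arbitrary switching rates and dynamic random media

Claude

*Autonomous unpublished manuscript*

**Abstract.** Della Corte and Kraaij proved a path large deviation principle (LDP) for switching diffusions with smooth, locally periodic coefficients and irreducible switching. We remove the irreducibility assumption entirely. The rate function is then the relaxed cost of an optimal switching problem. We allow variable diffusion matrices, and drifts and rates that are only measurable in the fast variables. We also replace periodicity by space-time ergodicity, provided the rates vary continuously in the slow variable in the multiplicative sense. An example shows that the LDP can fail without this proviso.

## 1. Introduction and results

### 1.1 Previous results

Della Corte and Kraaij [DK, Theorem 2.8] study the process on $\mathbb R^d\times\{1,\dots,J\}$ with generator
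$$\frac\varepsilon2\Delta f-\nabla\psi^i(x,x/\varepsilon)\cdot\nabla f+\frac1\varepsilon\sum_jr_{ij}(x,x/\varepsilon)[f(x,j)-f(x,i)].$$
Their coefficients are smooth and periodic in the second variable, and the matrix $(\sup_yr_{ij}(x,y))$ is irreducible. They prove an LDP with an action-integral rate function, extending Peletier and Schlottke [PS]. To my knowledge this is the best result for this model. The closest related results are the following.

* Dupuis and Spiliopoulos [DS] treat locally periodic diffusions without switching. Budhiraja, Dupuis and Ganguly [BDG] treat switching without a fast spatial variable, assuming uniform irreducibility and that each rate is identically zero or bounded below. A general slow–fast framework is given in [KS].
* In time-independent random media, the scalar case is treated in [KRV, LS, AT]. Fehrman [F] homogenises the corresponding Hamilton–Jacobi systems, with Lipschitz coefficients and uniformly coercive coupling.
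* In time-dependent random media, Kosygina and Varadhan [KV] treat scalar equations with identity diffusion. Jing, Souganidis and Tran [JST] allow variable diffusion but need a superquadratic Hamiltonian. This excludes the quadratic Hamiltonians that arise from large deviations of diffusions.

Several of these papers allow degenerate noise, which we do not.

### 1.2 Setting

Let $(\Omega,\mathbb P)$ carry a jointly measurable, measure-preserving, ergodic action $\tau_\zeta$ of $\mathbb R^{1+d}$, where $\zeta=(s,y)$. Time may act trivially. We are given measurable coefficients: symmetric matrices $a_i(x,\omega)$, vectors $b_i(x,\omega)$, and rates $r_{ij}(x,\omega)\ge0$ for $i\ne j$. The indices are called *types*.

For fixed $\omega$ and $\varepsilon\in(0,1]$, let $(Y^\varepsilon,I^\varepsilon)$ have generator
$$A_t^\varepsilon f(x,i)=\frac\varepsilon2a_i:D^2f+b_i\cdot\nabla f+\frac1\varepsilon\sum_{j\ne i}r_{ij}[f(x,j)-f(x,i)],\tag{1}$$
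with coefficients evaluated at $(x,\tau_{(t/\varepsilon,x/\varepsilon)}\omega)$. We always assume:

**(A)** We have $|a_i|+(x\cdot b_i)^+\le C(1+|x|^2)$. For each ball there are $\Lambda\ge1$, $\alpha\in(0,1]$ and a modulus of continuity $\varpi$ such that, for $x,x'$ in the ball and all $y,\omega$,
$$\Lambda^{-1}\mathrm{Id}\le a_i\le\Lambda\,\mathrm{Id},\qquad |b_i|,\ r_{ij}\le\Lambda,$$
$$|a_i(x,\omega)-a_i(x',\tau_{(0,y)}\omega)|\le\Lambda(|x-x'|^\alpha+|y|^\alpha),$$
$$|b_i(x,\omega)-b_i(x',\omega)|+|r_{ij}(x,\omega)-r_{ij}(x',\omega)|\le\varpi(|x-x'|).$$

We consider two cases.

**(P)** *Periodic media.* $\Omega=\mathbb T^{1+d}$, with Lebesgue measure and translations. Nothing more is assumed about the rates.

**(R)** *Random media.* $\Omega$ is arbitrary, and $r_{ij}(x',\omega)\le e^{\varpi(|x-x'|)}r_{ij}(x,\omega)$ on each ball.

Condition (R) holds if each rate is identically zero or, locally in $x$, bounded below. It also holds for arbitrary rates that do not depend on $x$. In particular, the rates may vanish on arbitrarily large regions of the medium.

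Let $G(x)$ be the directed graph whose edges are the pairs $(i,j)$ with $\mathbb E\,r_{ij}(x,\cdot)>0$. Let $\mathcal C_i(x)$ be the strongly connected component, or *class*, of $i$. Let $F_{ij}$ be the closure of the open set $\{x:(i,j)\in G(x)\}$.

The process $(X,I)$ *frozen at $x$* has $\varepsilon=1$ and coefficients evaluated at $(x,\tau_{(t,X_t)}\omega)$. Start it from $(0,i)$. We will show that
$$H_i(x,p)=\lim_{t\to\infty}\frac1t\log\mathsf E\big[e^{p\cdot X_t};\,I_t\in\mathcal C_i(x)\big]\tag{2}$$
exists for a.e. $\omega$ and is deterministic. Put $L_i(x,v)=\sup_p\{p\cdot v-H_i(x,p)\}$.

A *plan* on $[0,T]$ from type $i$ consists of an absolutely continuous path $\phi$, times $0=t_0\le t_1\le\dots\le t_{l+1}=T$, and types $j_0=i,j_1,\dots,j_l$, such that
$$\phi(t_k)\in F_{j_{k-1}j_k}\qquad(1\le k\le l).$$
Its *cost* is $\sum_{k=0}^l\int_{t_k}^{t_{k+1}}L_{j_k}(\phi,\dot\phi)\,dt$. With $\|\cdot\|_T$ the supremum norm on $[0,T]$, define
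$$\mathcal I_i^T(\gamma)=\lim_{\delta\downarrow0}\ \inf\{\text{cost of a plan from }i\text{ with }\|\phi-\gamma\|_T\le\delta\}.\tag{3}$$

### 1.3 New results

**Theorem 1.** *Assume (A), and either (P) or (R). There is a set $\Omega_0$ of full measure, equal to $\Omega$ in case (P), with the following property. Let $\omega\in\Omega_0$, and let $(Y_0^\varepsilon,I_0^\varepsilon)$ satisfy an LDP with speed $1/\varepsilon$ and good rate function $\mathcal I_0$. Then $Y^\varepsilon$ satisfies an LDP in $C([0,\infty);\mathbb R^d)$ with speed $1/\varepsilon$ and good rate function*
$$\mathcal I(\gamma)=\min_i\Big[\mathcal I_0(\gamma(0),i)+\sup_T\mathcal I_i^T(\gamma)\Big].$$

**Corollary 2.** *Suppose in addition that every $G(x)$ is strongly connected. Then $L=L_i$ is continuous and independent of $i$. It suffices that $Y_0^\varepsilon$ satisfy an LDP with good rate function $\mathcal I_0$, and*
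$$\mathcal I(\gamma)=\mathcal I_0(\gamma(0))+\int_0^\infty L(\gamma,\dot\gamma)\,dt$$
*for locally absolutely continuous $\gamma$, with $\mathcal I=\infty$ otherwise. In the setting of [DK], this is their Theorem 2.8.*

As far as I know, Corollary 2 is new for time-dependent random media with variable diffusion even when $J=1$. The alternative "(P) or (R)" cannot be dropped:

**Theorem 3.** *There are time-independent Lipschitz coefficients satisfying (A), with $d=1$ and $J=3$, and a fixed initial state, such that for a.e. $\omega$ the family $Y^\varepsilon$ satisfies no LDP with speed $1/\varepsilon$.*

**Example.** Without irreducibility, the rate function is not determined by the frozen coefficients along the path. Take $d=1$, $J=2$, $a_i=1$, $b_1=1$, $b_2=-1$ and $\gamma\equiv0$. Let $\varrho\ge0$ be smooth and positive exactly on $(0,\infty)$. In both cases below the classes are singletons, so
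$$L_1=\tfrac12(v-1)^2+r_{12}(x),\qquad L_2=\tfrac12(v+1)^2+r_{21}(x).$$

* Let $r_{12}=\varrho(x)$ and $r_{21}=\varrho(-x)$. Small zigzags that follow the drift are plans, so $\mathcal I_1^T(\gamma)=0$.
* Let $r_{12}=\varrho(-x)$ and $r_{21}=\varrho(x)$. Along a plan, put $u=\phi$ in type 1 and $u=-\phi$ in type 2. The running cost is at least $\frac12-\dot u$, and $u$ can only jump upwards. So the cost is at least $T/2-2\|\phi\|_T$. The constant plan then gives $\mathcal I_1^T(\gamma)=T/2$.

The formula of [DK] gives the Hamiltonian $p^2/2+|p|$ at $x=0$, hence cost zero, in both cases. Their irreducibility hypothesis must therefore hold at each $x$, as their proof requires, although their Definition 2.4 admits a weaker reading.

**Method.** We use no comparison principle. The frozen process is handled by subadditivity, following [V, LS, JST]. There are two main new steps. Lemma 5 compares diffusions with mutually singular path laws on an adaptive skeleton. Proposition 9 controls the changes of class, whose number may be unbounded.

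## 2. Estimates in a fixed medium

A *system* is a family of Borel coefficients $a_i(s,y)$, $b_i(s,y)$, $r_{ij}(s,y)\ge0$ with
$$\Lambda^{-1}\mathrm{Id}\le a_i\le\Lambda\,\mathrm{Id},\qquad |b_i|,\ r_{ij}\le\Lambda,\qquad |a_i(s,y)-a_i(s,z)|\le2\Lambda|y-z|^\alpha.$$
Constants $c,C>0$ depend only on $d,J,\Lambda,\alpha$. Two systems are *$\delta$-close*, for $\delta\le1$, if their coefficients differ by at most $\delta$ everywhere. Primes refer to the second system.

The martingale problem for each pair $(a_i,b_i)$ is well posed [SV, Theorem 7.2.1]. We construct $(X,I)$ using an independent Poisson clock of rate $\nu=2J\Lambda$. At a ring, the type changes from $i$ to $j$ with probability $\pi_{ij}=r_{ij}/\nu$, and is unchanged with probability $\pi_{ii}\ge\frac12$. Write $\mathsf P_{s,y,i}$ for the law started from $(y,i)$ at time $s$.

Even given the clock, $X$ is an Itô process with drift and covariance bounded by $\Lambda$. Exponential martingales give, for $\lambda>0$ and stopping times $\sigma\in[s,s+t]$,
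$$\mathsf P_{s,y,i}\Big(\sup_{u\le t}|X_{s+u}-y|\ge\Lambda t+\lambda\Big)\le2d\,e^{-c\lambda^2/t},\qquad \mathsf E_{s,y,i}\,e^{p\cdot(X_\sigma-y)}\le e^{C(1+|p|^2)t}.\tag{4}$$

**Lemma 4.** *The diffusion with coefficients $(a_i,b_i)$ has a transition density $q_i(s,y;t,z)$. For $\delta$-close systems the following hold.*

(a) *For every $R$ there are $h\in(0,1]$ and $C_R$ such that, if $0<t-s\le h$ and $|z-y|\le R\sqrt{t-s}$, then*
$$q_i\ge C_R^{-1}(t-s)^{-d/2},\qquad q_i'\le(1+C_R\sqrt\delta)\,q_i.$$

(b) *Under $\mathsf P_{s,y,i}$, the variable $X_{s+1}$ has a density bounded by $C$.*

(c) *The two laws of $(X_{s+t},(I_u)_{s\le u\le s+t})$ differ by at most $C(1+t)\sqrt\delta$ in total variation.*

(d) *For $t\ge1$, $\ \mathsf P_{s,y,i}(X_{s+t}\in dz,\ \text{no ring})\ge e^{-Ct-C|z-y|^2/t}\,dz$.*

*Proof.* We use Levi's parametrix; compare [BP, KKM]. Drop the index $i$ and let $t-s\le1$. Let $Z(s,y;t,z)$ be the centred Gaussian density with covariance $\int_s^ta(u,z)\,du$, evaluated at $z-y$. Applying $\partial_s+\frac12a:D_y^2+b\cdot\nabla_y$ to $Z$ gives
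$$\Phi=\tfrac12\big(a(s,y)-a(s,z)\big):D_y^2Z+b(s,y)\cdot\nabla_yZ.$$
Let $g$ be the centred Gaussian density with covariance $2\Lambda(t-s)\mathrm{Id}$, evaluated at $z-y$. Note that
$$|(a-a')(s,y)-(a-a')(s,z)|\le C\min(\delta,|y-z|^\alpha)\le C\sqrt\delta\,|y-z|^{\alpha/2}.$$
Differentiating the Gaussian in $y$ and in its covariance therefore gives
$$Z+\delta^{-1/2}|Z-Z'|\le Cg,\qquad |\Phi|+\delta^{-1/2}|\Phi-\Phi'|\le C(t-s)^{\alpha/4-1}g.$$

Apply Itô's formula to $\int Z(u,X_u;t,z)f(z)\,dz$ with $f\in C_c$. It shows that the transition kernel satisfies $P=Z+P*\Phi$, where $*$ is composition integrated over the intermediate time. Iteration gives the density $q=\sum_{k\ge0}Z*\Phi^{*k}$. The $k$th term is bounded by
$$C^{k+1}(t-s)^{k\alpha/4}\,g\,/\,\Gamma(1+k\alpha/4).$$
The difference of the $k$th terms of the two systems obeys the same bound times $(k+1)\sqrt\delta$. Thus
$$q\le Cg,\qquad|q-Z|\le C(t-s)^{\alpha/4}g,\qquad|q-q'|\le C\sqrt\delta\,g.$$
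This proves (a).

Given a clock with $k$ rings, the density in (b) is at most $C^{k+1}$, which has finite mean. For (c), condition on the clock and cut time at the rings and at unit spacing. Each step contributes at most $C\sqrt\delta$.

For (d), use (a) with $R=3$ and $k=\lceil t/h+|z-y|^2/t\rceil$ equal time steps. Restrict the intermediate positions to balls of radius $\sqrt{t/k}$ centred at equally spaced points of the segment $[y,z]$. This gives density at least $c^k$. No ring occurs with probability $e^{-\nu t}$. ∎

The series also shows that transition probabilities are measurable in $\omega$ when the coefficients are. Moreover, the time and position of each ring have an absolutely continuous joint law. So the values of the rates on a Lebesgue-null set do not matter.

**Lemma 5.** *For each $\theta\in(0,1)$ there is $\delta>0$ with the following property. If two systems are $\delta$-close and $r'_{ij}\le e^\delta r_{ij}$, then for all $s,y,i$, all $t>0$ and all Borel $f\ge0$,*
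$$\mathsf E'_{s,y,i}f(X_{s+t},I_{s+t})\le e^{\theta(t+1)}\Big(\mathsf E_{s,y,i}f(X_{s+t},I_{s+t})^{1/(1-\theta)}\Big)^{1-\theta}.$$

*Proof.* Let $R$ be a large constant, fixed below, and take $h$ from Lemma 4(a). Condition on the clock. Cut $[s,s+t]$ at the rings and at spacing $h$. This gives $N\le t/h+1+\#\{\text{rings}\}$ initial intervals.

Call an interval $D$ *bad* if the increment of $X$ over $D$ has norm greater than $R\sqrt{|D|}$. Bisect every bad interval, and repeat on the halves. Let $S_k$ be the number of bisections within the $k$th initial interval, and let $S=\sum_kS_k$.

*Step 1: there are few bisections.* If $S_k\ge m\ge1$, the bisected intervals contain a rooted subtree $\mathcal T$ of the dyadic tree with $m$ vertices. There are at most $4^m$ such subtrees. Fix one.

Let $\mathcal T'$ consist of the $D\in\mathcal T$ that have a half $D^*\notin\mathcal T$. There are $m+1$ halves outside $\mathcal T$, and they are pairwise disjoint. Hence $m'=|\mathcal T'|\ge m/2$.

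For signed coordinate vectors $e_D$, put $\varphi=\sum_{D\in\mathcal T'}e_D1_D/\sqrt{|D|}$. We bound $\varphi$ by the standard duality argument for sparse families of dyadic intervals. Let $\psi\in L^2$, let $\langle|\psi|\rangle_D$ be the average of $|\psi|$ on $D$, and let $\psi^*$ be its dyadic maximal function. By Cauchy–Schwarz and Doob's inequality,
$$\int\varphi\cdot\psi\le\sqrt{m'}\Big(\sum_{D\in\mathcal T'}2|D^*|\,\langle|\psi|\rangle_D^2\Big)^{1/2}\le\sqrt{2m'}\,\|\psi^*\|_2\le\sqrt{8m'}\,\|\psi\|_2.$$
So $\|\varphi\|_2^2\le8m'$.

Let $M$ be the martingale part of $X$, and put $R_0=R/\sqrt d-\Lambda$. If all intervals of $\mathcal T'$ are bad, then $\int\varphi\cdot dM\ge R_0m'$ for one of at most $(2d)^m$ choices of $(e_D)$. This integral has quadratic variation at most $8\Lambda m'$. Therefore, given the clock and the past before the $k$th interval,
$$\mathsf P(S_k\ge m\mid\cdot\,)\le(8d)^m\exp\big(-R_0^2m/(32\Lambda)\big)\le e^{-2m},$$
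once $R$ is fixed large enough.

Thus the procedure terminates a.s. under both laws, and $\mathsf E[e^{S_k}\mid\cdot\,]\le e$. Jensen's inequality and iteration give
$$\mathsf E[e^{\lambda S}\mid\text{clock}]\le e^{\lambda N}\qquad(0\le\lambda\le1).$$

*Step 2: the likelihood ratio.* The *skeleton* consists of the clock, the final partition, and the values of $(X,I)$ at the partition points. Given the clock, there are countably many possible partitions. Whether the procedure returns a specified partition depends only on the positions at its points.

Hence the conditional density of the skeleton is a product of three things: the indicator of this condition, a factor $q_i$ for each of the $N+S$ final intervals, and a factor $\pi_{ij}$ for each ring. No final interval is bad, so Lemma 4(a) applies to every factor $q_i$. Also $\pi'_{ij}\le e^\delta\pi_{ij}$, including when $i=j$.

So the likelihood ratio $\mathcal R=d\mathsf P'/d\mathsf P$ of the skeleton exists, and $\mathcal R\le e^{C\sqrt\delta(2N+S)}$. With $\lambda=C\sqrt\delta/\theta$ and $\delta$ small,
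$$\mathsf E\,\mathcal R^{1/\theta}\le\mathsf E\,e^{3\lambda N}\le\exp\big(3\lambda(t/h+1)+\nu t(e^{3\lambda}-1)\big)\le e^{t+1}.$$
Hölder's inequality completes the proof. ∎

## 3. The frozen process

In Sections 3–6 we assume that $\Lambda,\alpha,\varpi$ are valid on all of $\mathbb R^d$. Section 7 removes this assumption. We write $n=1/\varepsilon$, and $B(y)$ for the unit ball centred at $y$.

For a system, and points $\zeta=(s,y)$ and $\zeta'=(s',y')$ with $s'-s\ge1$, define
$$m_{ij}(\zeta,\zeta')=-\log\operatorname*{ess\,inf}_{z\in B(y)}\mathsf P_{s,z,i}\big(X_{s'}\in B(y'),\ I_{s'}=j\big).$$
Abbreviate $m_i(\zeta;t,v)=m_{ii}(\zeta,\zeta+t(1,v))$. The Markov property, the existence of densities and Lemma 4(d) give
$$m_{ik}(\zeta,\zeta'')\le m_{ij}(\zeta,\zeta')+m_{jk}(\zeta',\zeta''),\qquad 0\le m_{ii}(\zeta,\zeta')\le C(s'-s)+C\frac{|y'-y|^2}{s'-s}.\tag{5}$$
Let $Q=[1,2]\times B(0)$. Applying Lemma 4(d) before and after a single ring located in $\zeta+Q$ gives
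$$m_{ij}(\zeta,\zeta+(3,0))\le C-\log\int_{\zeta+Q}r_{ij}\qquad(i\ne j).\tag{6}$$

Call $E\subset\mathbb R^{1+d}$ *abundant* if $\sup_{|\zeta|\le Rn}\operatorname{dist}(\zeta,E)=o(n)$ for every $R$. If $\mathbb P(A)>0$, then $\{\zeta:\tau_\zeta\omega\in A\}$ is a.s. abundant. Indeed, by the multiparameter ergodic theorem, its density in the $n$-fold dilate of each rational ball tends to $\mathbb P(A)$.

**Proposition 6.** *Fix $x$. There are deterministic convex functions $L_i(x,\cdot)$, equal for types in the same class, with*
$$\max(0,c|v|^2-C)\le L_i(x,v)\le C(1+|v|^2).\tag{7}$$
*Let $H_i(x,\cdot)$ be their Legendre transforms. For a.e. $\omega$, the system frozen at $x$ has the following properties.*

**(T1)** *If $(i,j)\notin G(x)$, then $r_{ij}=0$ Lebesgue-a.e. If $(i,j)\in G(x)$, then $\{\zeta:\int_{\zeta+Q}r_{ij}\ge c_0\}$ is abundant for some $c_0>0$.*

**(T2)** *For every $R$, uniformly in $|\zeta|\le Rn$, $1\le t\le Rn$ and $|v|\le R$,*
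$$m_i(\zeta;t,v)=tL_i(x,v)+o(n).$$

**(T3)** *For every $R$, $p$ and $j\in\mathcal C_i(x)$, uniformly in $|(s,y)|\le Rn$ and $0\le t\le Rn$,*
$$\log\mathsf E_{s,y,j}\big[e^{p\cdot(X_{s+t}-y)};\,I_{s+t}\in\mathcal C_i(x)\big]\le tH_i(x,p)+o(n).$$

*Call such $\omega$ $x$-typical. Formula (2) holds for these $\omega$. Under (P), every $\omega$ is $x$-typical.*

By convexity and (7), $L_i(x,\cdot)$ and $H_i(x,\cdot)$ are locally Lipschitz, uniformly in $x$.

*Proof.* We omit $x$. Property (T1) follows from Fubini's theorem and the remark on abundance.

*Step 1: the limit.* By (5) and stationarity, $L_i(v)=\lim_{t\to\infty}t^{-1}\mathbb E\,m_i(0;t,v)$ exists and is convex. The bounds (7) follow from (4) and (5).

By Kingman's theorem, $m_i(0;k,v)/k$ converges a.s. along the integers. The limit $\bar m$ has mean $L_i(v)$ and is invariant under $\tau_{(1,v)}$. Given $\zeta$, take an integer $l>|\zeta|+1$. By (5),
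$$m_i(-l(1,v);k+2l,v)\le m_i(\zeta;k,v)+O(1)\qquad(k\to\infty).$$
Hence $\bar m\le\bar m\circ\tau_\zeta$ a.s. The means agree, so equality holds a.s. Ergodicity gives $\bar m=L_i(v)$.

*Step 2: (T2).* Fix $R$, a number $\kappa\in(0,1)$, and a finite $\kappa$-net of $\{|v|\le R\}$. Let $A$ be the event that
$$|m_i(0;k,w)-kL_i(w)|\le\kappa k+K$$
for all integers $k\ge1$ and all $w$ in the net. For $K$ large, $\mathbb P(A)>0$.

If $t\le6\kappa n$, both $m_i(\zeta;t,v)$ and $tL_i(v)$ are $O_R(\kappa n)$. Otherwise choose $w$ in the net with $|w-v|\le\kappa$. For large $n$, abundance gives points $\zeta_\pm$ within $\kappa n$ of $\zeta\pm(2\kappa n,0)$ such that $\tau_{\zeta_\pm}\omega\in A$. Put $k_\pm=\lfloor t\mp5\kappa n\rfloor$. Then (5) gives
$$m_i(\zeta_-;k_-,w)-C_R\kappa n\le m_i(\zeta;t,v)\le m_i(\zeta_+;k_+,w)+C_R\kappa n.$$
Here each connecting segment has duration between $\kappa n$ and $5\kappa n$, and displacement $O_R(\kappa n)$. So the error in (T2) is $O_R(\kappa n)$ for large $n$. Let $\kappa\downarrow0$ and $R\uparrow\infty$ along sequences.

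*Step 3: changing type within a class.* Let $j,k\in\mathcal C=\mathcal C_i$. For fixed $\kappa,R$, large $n$ and $|(s,y)|\le Rn$,
$$\mathsf P_{s,y,j}(X_{s+\kappa n}\in dz,\ I_{s+\kappa n}=k)\ge e^{-C\kappa n-C|z-y|^2/(\kappa n)}\,dz.\tag{8}$$
To see this, take a path from $j$ to $k$ in $G(x)$ with fewer than $J$ edges. Cross its $l$th edge using (6), at a point supplied by (T1) within $o(n)$ of $(s+l\kappa n/J,y)$. Use Lemma 4(d) on the remaining time intervals.

*Step 4: (T3).* Let $1\le t\le Rn$, $|v|\le R$ and $\mathcal E=\{X_{s+t}\in B(y+tv),\ I_{s+t}=k\}$. By (T1), the type cannot leave $\mathcal C$ and return. Lemma 4(b) and (4) therefore give
$$\mathsf P_{s,y,j}(\mathcal E)\le C\sum_{l\in\mathcal C}\int_{|z-y|\le\kappa n}\mathsf P_{s+1,z,l}(\mathcal E)\,dz+Ce^{-c\kappa^2n^2}.$$
Let $s'=s+1-\kappa n$ and $y'\in B(y+(1-\kappa n)v)$. Apply (8) on $[s',s+1]$ and again on $[s+t,s+t+\kappa n]$. The first term on the right is then at most
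$$e^{C_R\kappa n}\,\mathsf P_{s',y',i}\big(X_{s+t+\kappa n}\in B(y+(t+\kappa n)v),\ I_{s+t+\kappa n}=i\big).$$
Take the essential infimum over $y'$, use (T2), and let $\kappa\downarrow0$. We obtain, uniformly,
$$\mathsf P_{s,y,j}(\mathcal E)\le e^{-tL_i(v)+o(n)}.$$

Taking $k=j$ and using (T2) for type $j$ gives $L_j\ge L_i$. By symmetry, $L_j=L_i$.

To get (T3) for $t\ge1$, cover $\{|z-y|\le Vt\}$ by $O(n^d)$ unit balls and sum. By Cauchy–Schwarz and (4), the complement contributes at most $Ce^{tH_i(p)}$ if $V=V(p)$ is large. For $t\le1$, use (4).

Formula (2) follows: (T3) gives the upper bound, and Lemma 4(d) followed by (T2) gives the lower bound. Finally, the set of $x$-typical $\omega$ is invariant under every shift. Under (P) the action is transitive, so this set is $\Omega$. ∎

Let $\Omega_0$ be the set of $\omega$ that are $x$-typical for every $x\in\mathbb Q^d$. **From now on, fix $\omega\in\Omega_0$.**

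## 4. Unfreezing

Every 1-Lipschitz map $\xi:\mathbb R^d\to\mathbb R^d$ defines a system, by evaluating the coefficients at $(\xi(y),\tau_{(s,y)}\omega)$. Call it a *$\rho$-perturbation at $x$* if $|\xi-x|\le\rho$.

The *true system* has $\xi(y)=\varepsilon y$, and then $(Y_t^\varepsilon,I_t^\varepsilon)=(\varepsilon X_{nt},I_{nt})$. Until $Y^\varepsilon$ leaves the ball $B_\rho(x)$, the true process agrees in law with a $\rho$-perturbation: take $\xi(y)$ to be the projection of $\varepsilon y$ onto the closed ball.

By (T1) at rational points and continuity in $x$, there is a null set of $\zeta$ outside which $r_{ij}(x,\tau_\zeta\omega)=0$ for all $x\notin F_{ij}$. Consequently,
$$\text{almost surely, every jump from }i\text{ to }j\text{ occurs while }Y^\varepsilon\in F_{ij}.\tag{9}$$

**Proposition 7.** *Fix $x,i,v,p$ and $\eta>0$. There is $\rho>0$ with the following property. For each $R$ there are numbers $0\le K_n=o(n)$ such that, for all $\rho$-perturbations at $x$, all $\zeta=(s,y)$ with $|\zeta|\le Rn$, and all $0\le t\le Rn$,*
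$$m_i(\zeta;t,v)\le t(L_i(x,v)+\eta)+K_n\qquad(t\ge1),\tag{10}$$
$$\mathsf E_{s,y,j}\big[e^{p\cdot(X_{s+t}-y)};\ I\in\mathcal C_i(x)\text{ on }[s,s+t]\big]\le e^{t(H_i(x,p)+\eta)+K_n}\qquad(j\in\mathcal C_i(x)).\tag{11}$$
*Under (P), $K_n$ can be taken independent of $n$.*

*Proof. Case (P).* Reduce $\zeta$ to a unit cell and take $n=t$ in (T2) and (T3). The errors are then $o(t)$ uniformly in $\zeta$. So for some large $t_0$, the frozen system satisfies (10) and (11) at $t=t_0$ for all $\zeta$, with $\eta/2$ in place of $\eta$ and with $K_n=0$.

By Lemma 4(c), Cauchy–Schwarz and (4), all $\rho$-perturbations satisfy the same bounds with $\eta$, if $\rho$ is small. Iterate using the Markov property. The remaining interval of bounded length is handled by (4) and (5).

*Case (R).* Here $G(x)$ does not depend on $x$. Given $\theta$, choose $\rho$ so small that Lemma 5 applies to any two $\rho$-perturbations at $x$, in every medium. Applied to indicators, it gives
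$$(1-\theta)\,m_i(\zeta;t,v)\le m_i'(\zeta;t,v)+\theta(t+1).$$
Let $|x'-x|\le\rho$. Taking expectations over the medium yields
$$(1-\theta)L_i(x',v)\le L_i(x,v)+\theta\quad\text{for all }v,\tag{12}$$
and the same with $x$ and $x'$ exchanged. Hence $H_i(x',p)\le(1-\theta)H_i(x,p/(1-\theta))+\theta$ for all $p$.

Now use Lemma 5 to compare an arbitrary $\rho$-perturbation with the system frozen at a fixed rational $x'\in B_\rho(x)$. Properties (T2) and (T3) hold for the latter. The left side of (10) and the logarithm of the left side of (11) are therefore at most
$$t\,\frac{L_i(x,v)+2\theta}{(1-\theta)^2}+o(n)\qquad\text{and}\qquad t\Big[(1-\theta)^2H_i\Big(x,\frac p{(1-\theta)^2}\Big)+2\theta\Big]+o(n),$$
respectively. Take $\theta$ small. ∎

It follows that **each $L_i$ is jointly upper semicontinuous**. Under (R) it is continuous, by (12). Under (P), apply (10) to constant $\xi$ and use (T2). In both cases, the uniform Lipschitz bound makes the estimate locally uniform in $v$.

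## 5. The lower bound

Write $\mathsf P^\varepsilon_{z,i}$ for the law of $(Y^\varepsilon,I^\varepsilon)$ started from $(z,i)$. Fix $\gamma\in C([0,T];\mathbb R^d)$.

**Proposition 8.** *For every $\delta>0$,*
$$\lim_{\kappa\downarrow0}\liminf_{\varepsilon\to0}\ \varepsilon\log\inf_{|z-\gamma(0)|\le\kappa}\mathsf P^\varepsilon_{z,i}(\|Y^\varepsilon-\gamma\|_T<\delta)\ge-\mathcal I_i^T(\gamma).$$

*Proof.* Assume $\mathcal I_i^T(\gamma)<\infty$. Fix $\eta>0$, and let $\kappa$ be small in terms of $\delta$ and $\gamma$. Choose a plan with $\|\phi-\gamma\|_T<\kappa$ and cost less than $\mathcal I_i^T(\gamma)+\eta$.

We may take $\phi$ polygonal. Indeed, $\dot\phi\in L^2$ by (7). Interpolate linearly on partitions that contain the switching times and have mesh tending to zero. The interpolants $\phi_l$ define plans and converge uniformly. Their derivatives converge in $L^2$ and, along a subsequence, a.e. Apply Fatou's lemma to $C(1+|\dot\phi_l|^2)-L_j(\phi_l,\dot\phi_l)$ and use upper semicontinuity. The limit superior of the costs is then at most the cost of $\phi$.

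We follow the plan by finitely many *moves*, each of macroscopic duration at most $\kappa$. A move ends with $X$ in the unit ball around $n\phi(u)$, where $u$ is the plan time reached. It has *price* $P$ if it succeeds with probability at least $e^{-nP-o(n)}$, uniformly over its starting points. After the first move, it suffices to have this for a.e. starting point.

*Entry.* Go from $nz$ to $B(n\phi(0))$ in time $\kappa n$, keeping type $i$. By Lemma 4(d), the price is $C\kappa$.

*Switches.* Suppose the plan has $l\ge1$ switches, and allot macroscopic time $h=\kappa/l$ to each. Consider a switch from $j$ to $k$ at $x\in F_{jk}$, starting at macroscopic time $t$. Choose a rational $x'$ with $|x'-x|<h$ and $(j,k)\in G(x')$.

By (T1), there is $\zeta_n$ within $o(n)$ of $n(t+h/2,x')$ such that the rate $r_{jk}$ frozen at $x'$ has integral at least $c_0$ over $\zeta_n+Q$. By (A), the true rate has integral at least $c_0/2$ there for large $n$. So (5) and (6) give
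$$m_{jk}\big(n(t,x),n(t+h,x)\big)\le Chn+o(n).$$
The total price of the switches is $C\kappa$.

In an entry or switch move of duration $h$, we may also require that $Y^\varepsilon$ stay within $\delta/4$ of its starting point. By (4), this fails with probability at most $2d\,e^{-cn\delta^2/h}$. That is negligible compared with $e^{-Chn-o(n)}$ when $\kappa$ is small.

*Travel.* Consider a straight piece of the plan with type $j$ and velocity $v$. By upper semicontinuity, choose a continuous $\psi\ge L_j(\phi(\cdot),v)$ whose average over the piece exceeds that of $L_j(\phi(\cdot),v)$ by at most $\eta$.

For each plan time $t$ in the piece, take $\rho_t\le\kappa$ from Proposition 7 at $\phi(t)$. On a neighbourhood of $t$ we have $|\phi-\phi(t)|<\rho_t/2$ and $L_j(\phi(t),v)\le\psi+\eta$. Choose a finite subcover. Cut the piece into intervals of small length $h$, each contained in one of the chosen neighbourhoods.

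On each interval, apply (10) to the corresponding perturbation. The probability that $\varepsilon X$ strays more than $\rho_t/4$ from its starting point is at most $2d\,e^{-cn\rho_t^2/h}$. For small $h$, this is negligible compared with the bound from (10). Outside that event, the perturbation agrees with the true process. So the move, with this restriction included, has price at most the integral of $\psi+2\eta$ over the interval.

*Conclusion.* Entry and switches delay the plan by at most $2\kappa$. If all moves succeed, then $\|Y^\varepsilon-\gamma\|_T<\delta$ for small $\kappa$ and $\varepsilon$, by uniform continuity of $\gamma$. By the Markov property the prices add. Their sum is at most $\mathcal I_i^T(\gamma)+\eta(1+3T)+C\kappa$. Let $\kappa\downarrow0$ and then $\eta\downarrow0$. ∎

## 6. The upper bound

**Proposition 9.**
$$\lim_{\delta\downarrow0}\limsup_{\varepsilon\to0}\ \varepsilon\log\sup_z\mathsf P^\varepsilon_{z,i}(\|Y^\varepsilon-\gamma\|_T<\delta)\le-\mathcal I_i^T(\gamma).$$

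*Proof.* As in Freidlin–Wentzell theory, we estimate an exponential moment of the action of a polygonal interpolation. Here the vertices include the random times at which the class changes.

We may assume $\mathcal I_i^T(\gamma)>0$. Fix $0<M<\mathcal I_i^T(\gamma)$ and $\eta\in(0,1)$. Choose $\delta_0\in(0,1)$ such that every plan from $i$ within $3\delta_0$ of $\gamma$ costs more than $M$. Put $R=T+\|\gamma\|_T+1$.

*Step 1: local choices.* With $c,C$ from (7), put $\beta=(cV^2-2C-1)^{-1}$. Choose $V$ so large that $\beta>0$, that $(C+2)\beta M\le\eta$, and that $\gamma$ oscillates by at most $\delta_0$ on intervals of length $\beta M$.

The subgradients of $L_j(x,\cdot)$ on $\{|v|\le V\}$ lie in a fixed ball. For a sufficiently fine finite net $\Pi\ni0$ of that ball, the convex functions
$$\ell_j(x,v)=\max_{p\in\Pi}\{p\cdot v-H_j(x,p)\}$$
satisfy $0\le\ell_j\le L_j$ everywhere, and $\ell_j\ge L_j-\eta$ for $|v|\le V$.

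For each $x$, choose $\rho(x)$ such that (11) holds for all types and all $p\in\Pi$. Require also that, for $|x'-x|\le\rho(x)$, $|v|\le V$ and all $j$,
$$G(x)\subset G(x'),\qquad L_j(x',v)\le L_j(x,v)+\eta.\tag{13}$$

Start a $\rho(x)$-perturbation from $(s,y,j)$, with $|(s,y)|\le Rn$. Let $\sigma$ be the exit time of $I$ from $\mathcal C_j(x)$, truncated at a deterministic time in $(s,s+nT]$. Decompose according to the events $\{s+l<\sigma\le s+l+1\}$, $l\ge0$. Use (11) up to time $s+l$, and (4) afterwards. For $p\in\Pi$ this gives
$$\mathsf E\exp\big(p\cdot(X_\sigma-y)-(H_j(x,p)+2\eta)(\sigma-s)\big)\le C_\Pi\,e^{K_n}\sum_{l\ge0}e^{-\eta l}.$$
Summing over $\Pi$, we obtain
$$\mathsf E\exp\Big((\sigma-s)\Big[\ell_j\Big(x,\frac{X_\sigma-y}{\sigma-s}\Big)-2\eta\Big]\Big)\le e^{K_n^*(x)},\qquad 0\le K_n^*(x)=o(n).\tag{14}$$

Call a jump *exceptional at $x$* if it is not along an edge of $G(x)$. Under (R), there are a.s. no such jumps, by (9).

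Under (P), $K_n^*(x)=K^*(x)$ does not depend on $n$, and (14) remains true with the same constant when $\rho(x)$ is decreased. Put $\mu=(M+T)/\eta$. Using (T1) and (A), decrease $\rho(x)$ so that, while $Y^\varepsilon\in B_{\rho(x)}(x)$, exceptional jumps have total microscopic rate at most
$$e^{-\mu JK^*(x)}\qquad\text{a.e.}\tag{15}$$

*Step 2: the interpolation.* By compactness, cut $[0,T]$ into finitely many deterministic *blocks* with the following property. On block $k$, the path $\gamma$ oscillates by at most $\delta_0$ and lies in $B_{\rho(x_k)/2}(x_k)$ for some $x_k$.

Take $\delta<\min(\delta_0,\min_k\rho(x_k)/2)$, and let $\mathcal U=\{\|Y^\varepsilon-\gamma\|_T<\delta\}$.

Cut block $k$ into *pieces* at the times when $I^\varepsilon$ changes its $G(x_k)$-class. There are a.s. finitely many pieces. Let $\hat Y$ interpolate $Y^\varepsilon$ linearly on each piece. Define
$$\mathcal A=\sum_{\text{pieces}}\Delta\cdot\ell_j(x_k,v),$$
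where a piece has macroscopic duration $\Delta$, initial type $j$, block index $k$ and slope $v$.

*Step 3: almost surely on $\mathcal U$,*
$$\mathcal A\ge M-\eta(1+2T).\tag{16}$$
Assign to each piece its initial type. At the spatial endpoint $z$ of a piece, that type is joined to the actual type just before the endpoint by a path in $G(x_k)$. By (13), this is also a path in $G(z)$. Any actual jump at the endpoint is allowed, by (9). Inserting these switches makes $\hat Y$ a plan from $i$. It satisfies $\|\hat Y-\gamma\|_T\le2\delta_0$.

Suppose $\mathcal A\le M$, since otherwise (16) is clear. Slow each piece down by the factor $\lambda=\max(1,|v|/V)$. Writing $\ell=\ell_j(x_k,\cdot)$, convexity gives
$$\lambda\,\ell(v/\lambda)\le\ell(v)+(\lambda-1)\ell(0)\le\ell(v)+C(\lambda-1).$$
If $\lambda>1$, then $\ell(v/\lambda)\ge cV^2-C-1$, and so $\lambda\le\beta\,\ell(v)$. The total delay $\sum(\lambda-1)\Delta$ is therefore at most $\beta M$.

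Restrict the slowed plan to $[0,T]$. It lies within $3\delta_0$ of $\gamma$, so its cost exceeds $M$. By (13), its cost is at most
$$\sum\lambda\Delta\,\big(\ell(v/\lambda)+2\eta\big)\le\mathcal A+2\eta T+(C+2)\beta M.$$
This proves (16).

*Step 4: the probability of $\mathcal U$.* Attach to each piece the factor $\exp\big(n\Delta(\ell_j(x_k,v)-2\eta)-K_n^*(x_k)\big)$, multiplied by the indicator that $|Y^\varepsilon-\gamma|<\delta$ throughout the piece. By (14) and the strong Markov property, each factor has conditional mean at most one. The partial products form a nonnegative supermartingale. Hence
$$\mathsf E\Big[\exp\Big(n\mathcal A-2\eta Tn-\sum_{\text{pieces}}K_n^*(x_k)\Big);\ \mathcal U\Big]\le1.\tag{17}$$

Let $N_k$ count the jumps in block $k$ that are exceptional at $x_k$ and occur while $Y^\varepsilon\in B_{\rho(x_k)}(x_k)$. Without an exceptional jump, the type cannot return to a class it has left. So on $\mathcal U$, block $k$ has at most $J(N_k+1)$ pieces. Thus
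$$\sum_{\text{pieces}}K_n^*(x_k)\le W+o(n),\qquad W=J\sum_kK_n^*(x_k)N_k.$$
Under (R), $W=0$. Under (P), the intensity bound (15) and the exponential martingale for counting processes give $\mathsf Ee^{\mu W}\le e^{nT}$. In both cases $\mathsf P(W\ge\eta n)\le e^{-Mn}$.

Combining this with (16) and (17) gives, uniformly in the starting point,
$$\mathsf P(\mathcal U)\le e^{-Mn}+\exp\big(-n(M-\eta(2+4T))+o(n)\big).$$
Let $\eta\downarrow0$ and $M\uparrow\mathcal I_i^T(\gamma)$. ∎

## 7. Proofs of Theorem 1 and Corollary 2

**Proof of Theorem 1.** Replace the slow argument of the coefficients by its projection onto a large closed ball. The new coefficients satisfy our hypotheses with global constants. In the interior of the ball, the process, the functions $L_i$ and the sets $F_{ij}$ are unchanged. Use balls of integer radius, and intersect the resulting sets $\Omega_0$. Propositions 8 and 9 concern only a bounded neighbourhood of $\gamma$, so they hold under the original hypotheses.

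Let $\Upsilon(x)=\frac12\log(1+|x|^2)$. By (A),
$$\varepsilon e^{-\Upsilon/\varepsilon}A_t^\varepsilon e^{\Upsilon/\varepsilon}=b_i\cdot\nabla\Upsilon+\tfrac12\nabla\Upsilon\cdot a_i\nabla\Upsilon+\tfrac\varepsilon2a_i:D^2\Upsilon\le C.$$
Optional stopping gives
$$\mathsf P^\varepsilon_{z,i}\Big(\sup_{t\le T}\Upsilon(Y_t^\varepsilon)\ge l\Big)\le e^{-n(l-\Upsilon(z)-CT)}.$$
So there is no explosion. The initial laws satisfy an LDP with good rate function on a locally compact space, so they are exponentially tight. Hence exponential compact containment holds.

Within a fixed ball, (4) bounds the probability that $Y^\varepsilon$ oscillates by more than $\delta$ on some subinterval of $[0,T]$ of small length $h$. The bound is $C(1+T/h)e^{-cn\delta^2/h}$. By Arzelà–Ascoli, $Y^\varepsilon$ is exponentially tight in $C([0,T];\mathbb R^d)$ along every sequence $\varepsilon\to0$.

Propositions 8 and 9, together with the initial LDP, show that the upper and lower limits of $\varepsilon\log\mathsf P(\|Y^\varepsilon-\gamma\|_T<\delta)$ both tend, as $\delta\downarrow0$, to
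$$-\min_i\big[\mathcal I_0(\gamma(0),i)+\mathcal I_i^T(\gamma)\big].$$
Matching small-ball limits and exponential tightness imply the LDP with a good rate function [DZ, Theorem 4.1.11 and Lemma 1.2.18]. The Dawson–Gärtner theorem [DZ, Theorem 4.6.1] extends it to $[0,\infty)$, with rate function the supremum over $T$. Each $\mathcal I_i^T$ is nondecreasing in $T$, so this supremum commutes with the finite minimum. ∎

**Proof of Corollary 2.** There is a single class, so $L_i=L$ and $H_i=H$. Under (R), $L$ is continuous by (12). Under (P), (11) with constant $\xi$ and (2) show that $H(\cdot,p)$ is upper semicontinuous. So $L$ is lower semicontinuous as well as upper semicontinuous.

Every absolutely continuous path defines a plan, and every plan costs $\int_0^TL(\phi,\dot\phi)\,dt$. The integrand is continuous, nonnegative, convex in $v$ and quadratically coercive. By Tonelli's semicontinuity theorem, this functional, extended by $\infty$, is lower semicontinuous under uniform convergence. It therefore equals $\mathcal I_i^T$ for every $i$. Since it does not depend on $i$, the proof above needs only an LDP for $Y_0^\varepsilon$.

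In [DK], $a_i=\mathrm{Id}$ and $b_i=-\nabla\psi^i$. Smoothness and periodicity give the local part of (A), and our growth bound is the one used in their Lemma 4.13. Their irreducibility condition at $x$ says that $G(x)$ is strongly connected.

By their Propositions 4.5 and 4.6, their Hamiltonian $\mathcal H(x,p)$ has a positive periodic eigenfunction $u$:
$$\tfrac12\Delta u_i+(p+b_i)\cdot\nabla u_i+\big(\tfrac12|p|^2+p\cdot b_i\big)u_i+\sum_jr_{ij}(u_j-u_i)=\mathcal H(x,p)\,u_i.$$
Then $e^{p\cdot X_t-t\mathcal H(x,p)}u_{I_t}(X_t)$ is a martingale for the frozen process. Since $u$ is bounded above and away from zero, (2) gives $H=\mathcal H$. ∎

## 8. Proof of Theorem 3

Take a stationary renewal process on $\mathbb R$ with $\mathbb P(\text{gap}>u)=u^{-2}$ for $u\ge1$. It is ergodic. Centre at each of its points a copy of a fixed nonzero smooth bump with values in $[0,1]$ and support in $(-\frac12,\frac12)$. Call the sum $U(y)$. Since $U\ge0$ and $U''$ is bounded, $|U'|^2\le CU$. Set
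$$a_i=1,\qquad b_1=b_3=1,\qquad b_2=-1,$$
$$r_{12}=(x-1)^+,\qquad r_{21}=(1-x)^+,\qquad r_{13}=r_{23}=U(y),$$
and let type 3 be absorbing. Start at $x=1$ in type 1, so that $X_0=n$. Let
$$P_n(\delta)=\mathsf P\Big(\sup_{t\le1}|Y_t^\varepsilon-1|<\delta\Big).$$

*A sequence along which $P_n(\delta)=e^{-o(n)}$ for every $\delta>0$.* By Borel–Cantelli, the $k$th gap exceeds $\sqrt k$ infinitely often. Its position is asymptotic to $2k$. So a.s. there are arbitrarily large $n$ with $U=0$ on $[n-l,n+l]$, where $l=n^{1/4}$.

Start in type 1 anywhere in $[n-l/2,n]$. With probability tending to one, $X$ reaches $n+l/4$ after a time between $l/8$ and $l$, without switching or leaving $[n-l,n+l]$. This holds because the drift is one and the switching rate is at most $l/n$. With probability at least $c/n$, the process then switches to type 2 within one time unit, before moving a distance one.

The symmetric statement holds for type 2. Repeating these crossings gives
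$$P_n(\delta)\ge(c/n)^{8n/l+1}=e^{-o(n)}.$$

*A sequence along which $P_n(\delta)$ is exponentially small.* On the event $U(0)>0$, the averages of $U$ over intervals with endpoint $0$ have a positive infimum a.s., by the ergodic theorem. So there is $c_0\in(0,1)$ for which this infimum is at least $c_0$ with positive probability. By ergodicity, a.s. there are arbitrarily large $n$ such that $U$ has average at least $c_0$ over every interval with endpoint $n$.

For such $n$ and $\theta>0$, the function $\varphi(y)=\theta\int_n^y(U-c_0)$ is nonnegative for $y\ge n$ and nonpositive for $y\le n$. Put
$$f(y,1)=e^{\varphi(y)},\qquad f(y,2)=e^{-\varphi(y)},\qquad f(y,3)=0.$$
Jumps between types 1 and 2 cannot increase $f$. So in these types, the microscopic generator $\mathcal G$ satisfies
$$\frac{\mathcal Gf}{f}\le\frac\theta2|U'|+\frac{\theta^2}2+\theta(U-c_0)-U\le C\theta^2-\theta c_0\le-\frac{\theta c_0}2$$
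for a small fixed $\theta$. Hence $\mathsf Ef(X_{n/2},I_{n/2})\le e^{-\theta c_0n/4}$.

In types 1 and 2, $f\ge e^{-\theta\delta n}$ when $|y-n|\le\delta n$. So the part of $P_n(\delta)$ with $I_{n/2}\ne3$ is at most $e^{-\theta(c_0/4-\delta)n}$. If $I_{n/2}=3$, the process is afterwards a Brownian motion with drift one. It moves less than $2\delta n$ in time $n/2$ with exponentially small probability, provided $\delta<1/4$. Thus, for $\delta<c_0/4$,
$$\liminf_{n\to\infty}\frac1n\log P_n(\delta)<0=\limsup_{n\to\infty}\frac1n\log P_n(\delta/2).$$

The open tube of radius $\delta$ contains the closed tube of radius $\delta/2$. Any LDP would therefore make the left side at least the right side. So no LDP holds. ∎
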